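\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\dd}{{\rm d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newcommand{\exm}[1]{\medskip\noindent$\bullet$ {\em #1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The missing integral of $sl(2,\R)$ coalgebra systems\\[4pt]
on $N$-dimensional spaces of constant curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Every Hamiltonian with $sl(2,\R)$ Poisson coalgebra symmetry has $2N-3$ universal integrals, one short of maximal superintegrability. We study when the missing integral exists, without assuming that the Hamiltonian is quadratic in the momenta. On regions of bounded motion we give a necessary and sufficient condition, and we deduce a global classification of the maximally superintegrable Hamiltonians that form a single nondegenerate well. We then prove a Bertrand theorem for polynomial Hamiltonians of every degree. A hypoelliptic polynomial of the family is maximally superintegrable exactly when it is a polynomial in an isotropic oscillator, and for all the others the number $2N-3$ is optimal. Corresponding results hold on the sphere and the hyperbolic space. The polynomial theorems rest on Deligne's results on monodromy, which force the radial period to be a combination of residues at infinity.
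\end{abstract}

\section{Introduction}

A Hamiltonian $H$ with $N$ degrees of freedom has at most $2N-2$ integrals of the motion that are functionally independent of each other and of $H$. It is {\em maximally superintegrable} (MS) when this bound is attained, and {\em quasi-maximally superintegrable} (QMS) when $2N-3$ such integrals exist. In this paper $N\ge2$, integrals are of class $C^1$, and independence means linear independence of the differentials almost everywhere.

Ballesteros and Herranz \cite{BH} found an infinite family of QMS systems. The functions
\begin{equation}
J_-=\sum_{i=1}^N q_i^2,\qquad J_+=\sum_{i=1}^N\Big(p_i^2+\frac{b_i}{q_i^2}\Big),\qquad J_3=\sum_{i=1}^N q_ip_i
\label{J}
\end{equation}
satisfy
\begin{equation}
\{J_3,J_\pm\}=\pm2J_\pm,\qquad \{J_-,J_+\}=4J_3,
\label{br}
\end{equation}
with Casimir $\cC=J_-J_+-J_3^2$. For $m=2,\dots,N$, let $C^{(m)}$ and $C_{(m)}$ be the Casimirs formed from the first and from the last $m$ terms of the sums (\ref{J}), so that $C^{(N)}=C_{(N)}=\cC$. Their theorem states that these $2N-3$ {\em universal integrals} are independent and commute with every Hamiltonian
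\begin{equation}
H=\cH(J_-,J_+,J_3).
\label{H}
\end{equation}
It leaves open which functions $\cH$ admit one further integral.

Much is known for natural Hamiltonians. Bertrand's theorem \cite{Bertrand} has been extended to curved spaces \cite{Perlick,ZKF}, and the resulting systems are MS \cite{BEHR,Riglioni}. The Kepler--Coulomb system remains MS with all $N$ centrifugal terms, at the price of a quartic integral \cite{VE,BH09}. In higher degree, the generalized Zernike Hamiltonians $\bp^2+F(\bq\cdot\bp)$ are MS \cite{BGH,GGK}. Recent work describes the Poisson algebra of the universal integrals and its completion in particular models \cite{JMZ}. None of these results classifies Hamiltonians with a general dependence on the momenta, which is the subject of this paper.

Section 2 gives a criterion for arbitrary smooth $\cH$ (Theorem 1) and a global classification of the MS wells (Theorem 2). Section 3 contains our main rigidity result (Theorem 3), which lists the MS hypoelliptic polynomials of all degrees and shows that the theorem of \cite{BH} is optimal for the remaining ones. Section 4 does the same for polynomial Hamiltonians on the sphere and the hyperbolic space (Theorem 4), and ends with the questions that remain open.

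\section{MS systems with coalgebra symmetry}

Unless otherwise stated we take $b_i\ge0$. The phase space $P$ is $\R^{2N}$ with the restriction $q_i>0$ whenever $b_i>0$. We write $b=0$ when all $b_i$ vanish, and put
$$
\ell=\sqrt{\cC},\qquad \ell_0=\sum_i\sqrt{b_i},\qquad A=J_++J_- .
$$
The map $J=(J_-,J_+,J_3)$ is proper on $P$, with image $D=\{J_\pm\ge0,\ \cC\ge\ell_0^2\}$.

Where $\bq\ne0$, polar coordinates split $P$ as a symplectic product $\R^2\times Y$, with $Y$ open in $T^*{\mathbb S}^{N-1}$. Put $x=J_-$ and $y=J_3$. Then $\xi=\frac12\ln x$ and $y$ are canonical coordinates on $\R^2$. The universal integrals are functions on $Y$, and $\cC$ is proper on $Y$ with range $[\ell_0^2,\infty)$. The Hamiltonian becomes
$$
H=h(x,y,\ell)=\cH\big(x,(y^2+\ell^2)/x,y\big).
$$
The motion projects onto the {\em reduced flow} that $\cH$ defines on $D$ through (\ref{br}). This flow preserves each {\em leaf} $\ell={\rm const}$, and for $\ell>0$ it is the flow of $h$ in the $(\xi,y)$ plane. Meanwhile, the point of $Y$ moves along the flow of $\ell$ with speed $\partial_\ell h$.

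An {\em oval} is a non-constant periodic orbit of the reduced flow with $\ell>\ell_0$. Each oval belongs to a {\em family} of ovals, smoothly parametrized by the energy $E$ and by $\ell$ in an open rectangle. Its period, apsidal angle and action are
$$
T=\oint\dd t,\qquad \Theta=\oint\partial_\ell h\,\dd t,\qquad I=\frac1{2\pi}\oint y\,\dd\xi .
$$
Differentiation of the last integral gives
\begin{equation}
2\pi\,\dd I=T\,\dd E-\Theta\,\dd\ell,\qquad\text{hence}\qquad \partial_\ell T=-\partial_E\Theta .
\label{dI}
\end{equation}
For a linear combination $X$ of the generators, let $X^{(i)}$ be its $i$-th summand in (\ref{J}). Define
$$
M_i=\tfrac12\big(J_-^{(i)}J_++J_+^{(i)}J_-\big)-J_3^{(i)}J_3,\qquad
W_X=\cC X^{(1)}-M_1X-\tfrac{\rm i}{4}\,\ell\,\{X^{(1)},\cC\}.
$$

\head{Theorem 1.} {\it Let $\cH$ be smooth, and let $U\subset P$ be the open set lying over a family of ovals. Then $H$ is MS on $U$ if and only if $\Theta$ is a constant rational multiple of $\pi$ on the family. If $m\Theta\in\pi{\mathbb Z}$ with $m$ a positive integer, the missing integral is the real part of
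\begin{equation}
F=\big(W_{J_-}/J_-\big)^m\,{\rm e}^{-2{\rm i}m\theta},\qquad \theta=\int\partial_\ell h\,\dd t,
\label{F}
\end{equation}
where $\theta$ is computed along each oval from a smoothly chosen base point.}

\medskip
We call $H$ a {\em well} if $\cH$ is smooth near $D$, the sets $\{H\le E\}\subset P$ are compact, and the only critical point of $H$ is a nondegenerate minimum.

\head{Theorem 2.} {\it A well $H$ is MS on $P$ if and only if there is a canonical diffeomorphism $\Phi$ of $P$, preserving every universal integral, such that
\begin{equation}
H\circ\Phi=f\big(J_++J_-+\sigma\sqrt{\cC}\,\big).
\label{nf}
\end{equation}
Here $f$ is smooth with $f'>0$, and $\sigma>-2$ is rational, with $\sigma=0$ when $b=0$.}

\medskip
We make three comments.
\begin{itemize}
\item The function $\Theta$ is determined by $\cH$ alone. It does not involve $N$, and the $b_i$ only restrict the range of $\ell$. Thus the planar system without centrifugal terms decides the question for every $N$ and all $b_i\ge0$.
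\item The mechanism of Theorem 1 is classical. It combines Bertrand's apsidal angle with generalized action--angle variables \cite{Nekh}, and similar products of radial and angular factors appear for particular systems in \cite{Riglioni,GGK}. We need it for arbitrary $\cH$ as the starting point for the other theorems.
\item The last part of the proof of Theorem 2 uses Moser's deformation method \cite{Moser}. For $b=0$ that part is close to the linearization theorem of Karshon and Ziltener \cite{KZ}.
\end{itemize}

\head{Proof of Theorem 1.} Each $M_i$ commutes with $J_\pm$ and $J_3$. A direct computation for $X=J_-$, extended to all $X$ by $sl(2,\R)$ covariance, gives
$$
\{\{X^{(i)},\cC\},\cC\}=-16\,(\cC X^{(i)}-M_iX).
$$
So the one-particle generators have period $\pi$ under the flow of $\ell$. They determine each $(q_i,p_i)$ up to sign, so this flow has period $2\pi$ on $P\cap\{\ell>0\}$. We also obtain
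\begin{equation}
\{W_X,\ell\}=2{\rm i}W_X,\qquad \{W_X,X'\}=W_{\{X,X'\}} .
\label{W}
\end{equation}
Since $\{J_-^{(1)},\cC\}=4(J_-J_3^{(1)}-J_3J_-^{(1)})\not\equiv0$, the functions $\{X^{(1)},\cC\}$ and $W_X$ are nonzero almost everywhere for every $X\ne0$. In particular $\dd\ell\ne0$ almost everywhere.

By (\ref{W}), $W=W_{J_-}/J_-$ commutes with $x$ and $y$, so it is a function on $Y$ and $\dot W=2{\rm i}(\partial_\ell h)W$. Hence $F$ is conserved, and it is single-valued if $m\Theta\in\pi{\mathbb Z}$. Moreover $\{{\rm Re}\,F,\ell\}=-2m\,{\rm Im}\,F$ is nonzero almost everywhere, whereas $H$ and the universal integrals commute with $\ell$. Finally, $H$ is independent of the universal integrals because $(\partial_xh,\partial_yh)\ne0$ on ovals. Thus $H$ is MS on $U$.

Conversely, if $\Theta$ is not a constant rational multiple of $\pi$, then the parameters with $\Theta/\pi$ irrational are dense in some smaller rectangle. Over an oval, the time-$T$ map of $H$ equals the time-$\Theta$ map of $\ell$. If $\Theta/\pi$ is irrational, an integral $G$ is therefore constant on a dense subset of the $\ell$-orbit, and $\{G,\ell\}=0$ there. The projection to $(E,\ell)$ is a submersion almost everywhere, so continuity gives:
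\begin{itemize}
\item[$(*)$] over a family in which the irrational values of $\Theta/\pi$ are dense, every integral defined on an invariant open set commutes with $\ell$.
\end{itemize}
The differentials of such integrals annihilate the Hamiltonian vector fields of $H$ and $\ell$, which are independent almost everywhere. So at most $2N-2$ of them, including $H$, are independent. \done

The next two lemmas prepare the proof of Theorem 2.

\head{Lemma 1.} {\it Let $\gamma_\ell$, $\ell_-<\ell<\ell_+$, be the maximal continuation of an oval at fixed energy. Suppose that $T$ is constant along it, and that the ovals stay in a compact subset of the domain of $\cH$ as $\ell$ tends to an endpoint $\ell_*$. Then some sequence of these ovals, with $\ell\to\ell_*$, converges to a fixed point of the reduced flow or, only if $\ell_*=\ell_0$, to a periodic orbit in the leaf $\ell_0$.}

\head{Proof.} Choose $z_k\in\gamma_{\ell_k}$ with $\ell_k\to\ell_*$ and $z_k\to z$. By continuity of the flow on $[0,T]$, the point $z$ returns to itself at time $T$ and the ovals converge to its orbit. If this orbit were an oval, its family would contain $\gamma_{\ell_k}$ for large $k$ and would extend the continuation past $\ell_*$. \done

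\head{Lemma 2.} {\it Let $K_s$, $0\le s\le1$, be a smooth family of Hamiltonians on $\R^{2k}$, proper jointly in $s$ and the point. Suppose that each $K_s$ has minimum value $0$ and a flow $\phi_s^t$ with $\phi_s^{2\pi}={\rm id}$. Then the flow $\Phi_s$ of the time-dependent Hamiltonian
$$
G_s=\frac1{2\pi}\int_0^{2\pi}t\,(\partial_sK_s)\circ\phi_s^t\,\dd t
$$
exists for $0\le s\le1$ and satisfies $K_s\circ\Phi_s=K_0$.}

\head{Proof.} The loops $t\mapsto\phi_s^t(z)$ are critical points of the functional $\oint(p\,\dd q-K_s\,\dd t)$. Its value on them is therefore independent of $z$, and it is zero at a minimum of $K_s$. Differentiating in $s$ shows that $\partial_sK_s$ has zero average on every loop. Integration by parts then gives $\{G_s,K_s\}=\partial_sK_s$, so $K_s\circ\Phi_s$ does not depend on $s$. Properness prevents escape to infinity. \done

\head{Proof of Theorem 2.} The function $Z=J_+-J_-+2{\rm i}J_3$ satisfies $\{Z,A\}=4{\rm i}Z$. Let $b\ne0$ and $\sigma=2j/m$ with $m>0$. By (\ref{W}), the real part of $W_A^m\bar Z^j$ (for $j\ge0$) or of $W_A^mZ^{-j}$ (for $j<0$) commutes with $A+\sigma\ell$, and almost nowhere with $\ell$. It is smooth on $P$ because $\ell\ge\ell_0>0$. For $b=0$ and $\sigma=0$ we use $A^{(1)}$ instead. So (\ref{nf}) implies that $H$ is MS.

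Conversely, let $H$ be an MS well with minimum value $E_0$.

\step{The lowest leaf.} If $b\ne0$, any critical point of $h(\cdot,\cdot,\ell_0)$, together with a minimum of $\cC$ on $Y$, is a critical point of $H$. If $b=0$, the lowest leaf is the cone $\cC=0$. It is the quotient by $\pm1$ of the $(q_1,p_1)$ plane, and by reflection symmetry the critical points of $H$ on this plane are critical in $P$. In both cases we have a one-dimensional well. The lowest leaf thus has one fixed point, of energy $E_0$, and one periodic orbit for each $E>E_0$. The period $T_0(E)$ of this orbit is smooth and positive up to $E=E_0$, by the isochore Morse lemma \cite{CV}.

\step{All ovals have period $T_0(E)$.} By Theorem 1 and (\ref{dI}), both $\Theta$ and $T$ are constant along the maximal continuation of an oval, and $I$ is affine in $\ell$. Apply Lemma 1 at both ends. At $\ell_+$ the limit is a fixed point, so $I\to0$. A fixed point at $\ell_-$ cannot lie in the lowest leaf, because $E>E_0$. It cannot lie above it either, because then $I$ would vanish at both ends, although $2\pi|I|$ is the enclosed area. So the ovals converge to the periodic orbit of energy $E$ in the lowest leaf. This orbit is a regular level curve of $(\cH,\cC)$, so $T=T_0(E)$.

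Put $K=g(\cH)$, where $g(E_0)=0$ and $g'=T_0/2\pi$. The function $K$ is proper, since $g(E)$ is proportional to the area of $\{\cH\le E\}$ in the lowest leaf. By Sard's theorem, each non-fixed point of a leaf $\ell>\ell_0$ is a limit of points on ovals. So $K$ generates an effective circle action of period $2\pi$ on every leaf with $\ell>0$. A circle action of this kind on a plane has exactly one fixed point, which here is a nondegenerate minimum of $K$. All other points lie on closed orbits.

\step{The case $b=0$.} The flow of $\ell$ rotates $\bq$ and $\bp$ in their common plane at unit speed. So the time-$T_0(E)$ map $\phi$ of $H$ satisfies $|\phi(z)+z|=2|\cos(\Theta/2)|\,|z|$ over an oval. On the level curves with $\ell=0$ we have $\phi(z)=-z$. Since $\Theta$ is constant as the oval is continued to $\ell=0$, it follows that $\phi=-{\rm id}$ over every oval. By density, $2K$ has a $2\pi$-periodic flow on all of $\R^{2N}$.

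The only critical point is the origin, by $O(N)$ invariance. Apply Lemma 2 to $K_s(z)=2s^{-2}K(sz)$. This family is smooth at $s=0$ and jointly proper, because the minimum is nondegenerate. Each $G_s$ is $O(N)$-invariant, so $\Phi_1$ preserves all angular momenta. The function $K_0$ is a positive definite $O(N)$-invariant quadratic form. A linear map in $SL(2,\R)$, acting in the same way on all pairs $(q_i,p_i)$, turns it into a multiple of $A$. This proves (\ref{nf}).

\step{The case $b\ne0$.} Let $k(\ell)$ be the minimum of $K$ on the leaf $\ell$. Then $I=K-k(\ell)$, and (\ref{dI}) gives $\Theta=2\pi k'(\ell)$. By Theorem 1, $k'$ is a rational constant $\nu$, and $\nu>0$ because $K$ is proper.

Both $I$ and $I_0=(A-2\ell)/4$ generate $2\pi$-periodic flows on each leaf. Each has a single zero, a nondegenerate minimum that depends smoothly on $\ell\ge\ell_0$. Translate this zero to the origin of the $(\xi,y)$ plane and rescale as above. This deforms each function into a positive quadratic form of frequency one. The two forms can be joined through positive forms of the same determinant.

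Apply Lemma 2 on each piece of this path, with $\ell$ as a parameter, and regard $G_s(\xi,y,\ell)$ as a Hamiltonian on $P$. Its flow preserves the universal integrals, and it is complete because the level sets of $\cC$ in $Y$ are compact. We obtain $\Phi$ with $I\circ\Phi=I_0$. Hence $K\circ\Phi=I_0+\nu(\ell-\ell_0)$, which is (\ref{nf}) with $\sigma=4\nu-2$. \done

\section{Polynomial MS systems on the Euclidean space}

Theorem 2 leaves much freedom in the choice of $\Phi$. We now show that this freedom disappears for a large class of polynomials. Let $H_0=\cH(\bq^2,\bp^2,\bq\cdot\bp)$ be the Hamiltonian on $\R^4$, with $N=2$ and $b=0$. We call a non-constant real polynomial $\cH$ {\em hypoelliptic} if
\begin{equation}
|\nabla H_0(z)|/|H_0(z)|\to0\qquad\text{as } z\to\infty\text{ in }\R^4 .
\label{hyp}
\end{equation}
This is H\"ormander's condition \cite{Horm} for the polynomial $H_0$.

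\head{Theorem 3.} {\it Let $\cH$ be a hypoelliptic polynomial of any degree. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\cH=f(X)$, where $f$ is a polynomial and $X=\alpha J_++\beta J_3+\gamma J_-$ with $4\alpha\gamma>\beta^2$. Then $H$ is MS for all $N$ and all real $b_i$, with the additional integral $X^{(1)}$.
\item[(b)] $\Theta$ is not constant on any family of ovals. Then, for all $N$ and all real $b_i$, every rational integral is functionally dependent on $H$ and the $2N-3$ universal integrals. If all $b_i\ge0$, so is every $C^1$ integral defined on any invariant open subset of $P$.
\end{itemize}}

Two comments should be made.
\begin{itemize}
\item In case (b) no bound is assumed on the degree of the integrals, and for $b_i\ge0$ they need be neither algebraic nor globally defined.
\item Monodromy and residues at infinity have been used to study isochronous centres of planar polynomial Hamiltonians \cite{Gav,pencil}. Lemma 3 adapts this idea, with the Casimir in place of the energy. The counting of Puiseux roots that follows is in the spirit of \cite{AM}.
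\end{itemize}

We use two theorems of Deligne \cite[Th\'eor\`emes 4.2.6 and 4.1.1]{Deligne}. Let ${\cal X}\to B^\circ$ be a smooth projective morphism onto a smooth connected complex algebraic curve, with fibre $\bar\Gamma$.
\begin{itemize}
\item[(D1)] The monodromy representation on $H^1(\bar\Gamma,\Q)$, and hence on $H_1(\bar\Gamma,\Q)$, is semisimple.
\item[(D2)] For any smooth compactification $\bar{\cal X}$ of ${\cal X}$, every monodromy-invariant class in $H^1(\bar\Gamma,\Q)$ is the restriction of a class in $H^1(\bar{\cal X},\Q)$.
\end{itemize}

By (\ref{br}), the reduced vector field is a constant multiple of $\nabla\cH\times\nabla\cC$. The next lemma holds for any two real polynomials $\cH,\cC$ in three variables and a vector field of this form. We write $\Gamma_c=\{\cH=E,\ \cC=c\}\subset\C^3$, and $\dd t$ for the one-form on $\Gamma_c$ that takes the value $1$ on the vector field.

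\head{Lemma 3.} {\it Suppose that $E$ is not a critical value of $\cH$ on $\C^3$. Let $\gamma_c\subset\Gamma_c$ be ovals that depend continuously on $c$ in an open interval, have the same period $T$, and are contractible in $S=\{\cH=E\}\subset\C^3$. Then, for all but finitely many of these $c$, the number $T/2\pi{\rm i}$ is a rational combination of the residues of $\dd t$ at the places at infinity of $\Gamma_c$. In particular, $\dd t$ has a pole at one of these places.}

\head{Proof.} Replace the smooth surface $S$ by its component containing the ovals. Choose a smooth projective compactification $\bar S$ on which $\cC$ extends to a morphism, and let $\bar S\to B\to{\mathbb P}^1$ be its Stein factorization. Remove finitely many points from $B$ to obtain $B^\circ$ over which $\bar S\to B$ is smooth, while $B\to{\mathbb P}^1$ and $\bar S\setminus S\to B$ are unramified coverings. Over $B^\circ$ the affine fibres $\Gamma$ form a locally trivial fibration, and $\dd t$ is a holomorphic family of holomorphic forms on them.

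Fix an oval $\gamma$ over a point of $B^\circ$. Its period continues to a multivalued holomorphic function on $B^\circ$. This function is constant on a real arc, so
\begin{equation}
\oint_{g\gamma}\dd t=T\qquad\text{for every } g\in\pi_1(B^\circ).
\label{per}
\end{equation}
In $H_1(\bar\Gamma,\Q)$, let $V$ be the span of the classes $g\gamma$, and $V'$ the span of the classes $g\gamma-\gamma$. Both are submodules, and $V=V'+\Q\gamma$.

Suppose that $\gamma\notin V'$. The functional on $V$ that vanishes on $V'$ and equals $1$ on $\gamma$ is invariant. By (D1) it extends to an invariant class in $H^1(\bar\Gamma,\Q)$, and by (D2) this class comes from $\bar S$. It must then vanish on $\gamma$, which is contractible in $\bar S$. This contradiction shows that $\gamma\in V'$.

Consequently, in $H_1(\Gamma,\Q)$ we have
$$
\gamma=\sum_g n_g\,(g\gamma-\gamma)+\sum_jm_j\delta_j,\qquad n_g,m_j\in\Q,
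$$
where the $\delta_j$ are small loops around the places at infinity. Integrate $\dd t$ and use (\ref{per}). \done

\head{Proof of Theorem 3.} In case (a), $X^{(1)}$ commutes with $X$ but not with $\cC$, so $H$ is MS. This also shows that (a) and (b) are exclusive. Steps 1--5 prove that (a) holds if $\Theta$ is constant on some family of ovals. Since $\Theta$ does not depend on $b$, we take $b=0$ in these steps.

\step{Step 1. Consequences of hypoellipticity.} Integrating $\nabla\ln|H_0|$ along segments shows that the polynomials $\zeta\mapsto H_0(z+\zeta)/H_0(z)$ tend to $1$ on bounded real sets as $z\to\infty$ in $\R^4$. Their degree is fixed, so their coefficients converge. The coefficients of top degree are constants divided by $H_0(z)$. Hence
\begin{equation}
|H_0(z)|\to\infty,\qquad \frac{H_0(z+\zeta)}{H_0(z)}\to1\quad\text{uniformly for bounded }\zeta\in\C^4 .
\label{ratio}
\end{equation}
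Taking $z=(\bq,t\bp)$ with $t\to\infty$, we see that the part of $H_0$ of highest degree in $\bp$ does not depend on $\bq$. It is also rotationally invariant. The three generators are algebraically independent on $\R^4$, so after division by a constant
\begin{equation}
\cH=J_+^n+\sum_{j+2k<2n}a_{jk}(J_-)\,J_3^jJ_+^k,\qquad n\ge1 .
\label{monic}
\end{equation}
Condition (\ref{hyp}) is invariant under the linear canonical maps in $SL(2,\R)$. Therefore (\ref{monic}) holds, up to a constant factor, after any such change of frame.

\step{Step 2. A pole of $\dd t$.} Let $\K_0\subset\C$ be the algebraic closure of the field generated by the coefficients of $\cH$. It is countable and contains the critical values of $\cH$. Choose an energy $E\notin\K_0$ of the family. By (\ref{dI}) and analyticity, $T$ is constant along the whole continuation of the ovals of energy $E$. By (\ref{ratio}) these ovals are bounded. Lemma 1 shows that they shrink to a point of the smooth surface $S$, so they are contractible in $S$. By Lemma 3 we can choose $c=\ell^2>0$, transcendental over $\K_0(E)$, such that $\dd t$ has a pole at a place at infinity of $\Gamma_c$.

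Let $\K$ be the algebraic closure of $\K_0(c)$, so that $E\notin\K$. We now write $h(x,y)$, omitting the fixed value of $\ell$. By (\ref{monic}), $x^nh$ is a polynomial, monic of degree $2n$ in $y$. Thus
\begin{equation}
x^nh(x,y)=\prod_{k=1}^{2n}\big(y-y_k(x)\big),
\label{roots}
\end{equation}
where the $y_k$ are Puiseux series at $x=\infty$ with coefficients in $\K$. The {\em degree} of such a series is its largest exponent.

If $x$ is bounded on $\Gamma_c$, then so is $y$, and by (\ref{monic}) so is $J_+$. Hence $x\to\infty$ at our place, and there $y=\eta(x)$ is a convergent Puiseux series with coefficients algebraic over $\K(E)$. Extend the derivation $\partial_E$ to these coefficients. Differentiating $h(x,\eta)=E$ gives $\partial_yh\,\partial_E\eta=1$, so
$$
\dd t=\frac{\dd x}{2x\,\partial_yh}=\partial_E\eta\,\frac{\dd x}{2x}.
$$
A pole means that $\deg\partial_E\eta\ge0$. So some term of $\eta$ with exponent $\ge0$ has a coefficient outside $\K$, and it cannot cancel against any $y_k$. Together with (\ref{roots}), this gives
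\begin{equation}
d_k:=\deg(\eta-y_k)\ge0,\qquad \sum_{k=1}^{2n}d_k=n .
\label{count}
\end{equation}

\step{Step 3. Counting roots.} For a series $\varphi$, let $\varphi^+$ be the sum of its terms with exponent $\ge1$. Put
$$
\Lambda=\{k:\ y_k^+=\eta^+\}=\{k:\ d_k<1\}.
$$
By (\ref{count}), $|\Lambda|\ge n$. If $|\Lambda|=n$, then $d_k=0$ on $\Lambda$ and $d_k=1$ off $\Lambda$.

Let $m$ be a common denominator of all exponents. The roots $y_k$ are permuted by the substitutions $x^{1/m}\to\epsilon x^{1/m}$, $\epsilon^m=1$, and by complex conjugation of the coefficients. Suppose that one of these operations $\iota$ moves $\eta^+$. Then there are $|\Lambda|$ roots with $y_k^+=\iota\eta^+$, all outside $\Lambda$. Hence $|\Lambda|=n$, and $\iota\eta^+-\eta^+$ has degree one, so it is a nonzero multiple of $x$.

A substitution does not change the coefficient of $x$, so it must fix $\eta^+$. Thus $\eta^+$ is a polynomial, and conjugation changes at most its linear term:
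$$
\eta=g(x)+\mu x+o(x),\qquad g\in x^2\,\R[x].
$$
Also $\mu\in\K$, because $\Lambda$ is not empty.

\step{Step 4. We have $g=0$ and $\mu\notin\R$.} Suppose that $g\ne0$. Then $G(r)=g(r^2)/r$ is a real polynomial of degree at least $3$, and $\eta(r^2)/r=G(r)+O(r)$. For large real $r_0$ we have $|G(r)-G(r_0)|\ge{\rm const}\cdot r_0^2$ on the circle $|r-r_0|=1$. By Rouch\'e's theorem, $\eta(r^2)/r=G(r_0)$ for some $r$ inside this circle. The complex point
$$
\bq=(r,0),\qquad \bp=\big(G(r_0),\sqrt c/r\big)
$$
then satisfies $H_0=E$ and stays at a bounded distance from the real point $(r_0,0;G(r_0),0)$. This contradicts (\ref{ratio}) as $r_0\to\infty$.

So $g=0$, and $J_+=(\eta^2+c)/x=O(J_-)$ at the pole. This conclusion holds in every real frame defined over $\K$, since a change of frame preserves the curve and the form $\dd t$. If $\mu$ were real, we could use the frame $(\bq',\bp')=(\bp-\mu\bq,-\bq)$. There $J_+'=x$, while $J_-'=((\eta-\mu x)^2+c)/x=o(x)$. This is a contradiction.

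\step{Step 5. The form of $\cH$.} Since $\mu\notin\R$, conjugation moves $\eta^+$. Hence $|\Lambda|=n$, and $y_k=\eta+O(1)$ for $k\in\Lambda$. The sum of these $n$ roots is fixed by all substitutions, so it has only integer exponents. It follows that these roots are $\mu x+O(1)$, and that the other $n$ roots are $\bar\mu x+O(1)$. By (\ref{roots}), for every $\tau\in\C$,
\begin{equation}
h(x,\mu x+\tau)\quad\text{and}\quad h(x,\bar\mu x+\tau)\quad\text{are bounded as }x\to\infty .
\label{bdd}
\end{equation}
For real $v$, (\ref{roots}) also gives $H_0(t,0;tv,\sqrt c/t)\sim t^{2n}|v-\mu|^{2n}$ as $t\to\infty$. By (\ref{ratio}), the polynomial $H_0(t,0;tv,0)$ has the same asymptotics. Its coefficients lie in $\K_0$, so $\mu\in\K_0$. A real change of frame defined over $\K_0$ therefore makes $\{\mu,\bar\mu\}=\{{\rm i},-{\rm i}\}$.

Let $\bar Z=J_+-J_--2{\rm i}J_3$. Using $Z\bar Z=A^2-4\cC$, write
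$$
\cH=f_0(A,\cC)+\sum_{k\ge1}\big(f_k(A,\cC)Z^k+\bar f_k(A,\cC)\bar Z^k\big),
$$
with polynomials $f_k$ over $\K_0$. Along $y={\rm i}x+\tau$, $\cC=c$, we have $A\to2{\rm i}\tau$, $Z\sim-4x$ and $\bar Z\to0$. Applying (\ref{bdd}) to the highest power of $Z$, with generic $\tau$, shows that $f_k(\cdot,c)=0$ for all $k\ge1$. Since $c$ is transcendental over $\K_0$, these $f_k$ vanish identically.

Thus $\cH=f_0(A,\cC)$. The ovals are level curves of $A$, with $|I|=(A-2\ell)/4$. By (\ref{dI}), constancy of $\Theta$ means that at fixed energy $A$ has a constant slope $-\sigma$ as a function of $\ell$. That is,
$$
2\ell\,\partial_{\cC}f_0(A,\ell^2)=\sigma\,\partial_Af_0(A,\ell^2).
$$
This holds on an open set, so it is a polynomial identity. The left side is odd in $\ell$ and the right side is even. Hence $\partial_{\cC}f_0=0$, which is (a).

\step{Step 6. The integrals in case (b).} The function $\Theta$ is analytic and non-constant on every family, so the irrational values of $\Theta/\pi$ are dense in each of them. The function $h$ is proper and analytic on each leaf, so the points over ovals are dense in $P$. For $b_i\ge0$ the assertion follows from $(*)$.

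Now let the $b_i$ be arbitrary real numbers and let $G$ be a rational integral. It is algebraic over the symmetric functions of its images under the sign changes $(q_i,p_i)\to-(q_i,p_i)$, and these are again integrals. So we may assume that $G=G_1/G_2$, where $G_1,G_2$ are polynomials in the one-particle generators.

Under the flows of $H$ and $\ell$, each triple $J^{(i)}$ obeys a linear system whose coefficients depend only on $J$. Over an oval its solutions are analytic for all time, even if some $q_i$ reaches zero. These linear systems involve neither $N$ nor $b$. For $b=0$ the triples $J^{(1)}$ over a given point of the oval span $\R^3$. Hence, for all $b$, the monodromy over one period is the time-$\Theta$ map of $\ell$.

Let $z$ lie over an oval with $\Theta/\pi$ irrational, and let $G_2(z)\ne0$. Then $G_1-G(z)G_2$ vanishes along the whole solution through $z$, and so along its $\ell$-orbit. Thus $\{G,\ell\}(z)=0$. Since $\cC$ takes all large values, such points $z$ are dense in a non-empty open set. Hence $\{G,\cC\}\equiv0$, and the count at the end of the proof of Theorem 1 applies. \done

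The following examples show the range of the theorem and the need for its hypotheses.

\exm{Polynomial kinetic energies and potentials}. Let $\cH=F_1(J_+)+F_2(J_-)$, where $F_1,F_2$ are non-constant polynomials with positive leading coefficients. Then (\ref{hyp}) holds, and $H$ is MS only if both have degree one, which is the Smorodinsky--Winternitz system. For $F_1$ linear this covers the confining Garnier-type systems of \cite{BH}.

\exm{Elliptic polynomials}. Condition (\ref{hyp}) holds whenever the leading homogeneous part of $H_0$ is positive definite, with arbitrary lower-order terms. For example, $J_+^2+J_3^2+J_-^2$ and $A^2+\cC$ have exactly $2N-3$ independent integrals besides $H$.

\exm{The Higgs oscillator}. In Beltrami coordinates it reads $(1+J_-)(J_++J_3^2)+J_-$, and it is MS \cite{BH}. This polynomial tends to infinity on $D$ but is not of type (a). So (\ref{hyp}) cannot be weakened to confinement.

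\exm{Smooth deformations}. Let $\Phi$ be the time-one map of a compactly supported function of $J$. Then $A\circ\Phi$ is an MS Hamiltonian of the form (\ref{H}) that equals the oscillator outside a compact set. So polynomiality is needed as well.

\section{Polynomial MS systems on the sphere and the hyperbolic space}

Let $\kappa\ne0$ be the curvature, and let $\bq$ be Poincar\'e coordinates as in \cite{BH}, with $1+\kappa\bq^2>0$. The ambient coordinate along the symmetry axis and the kinetic energy, including the centrifugal terms, are
$$
u=\frac{1-\kappa J_-}{1+\kappa J_-},\qquad \cT=\tfrac14(1+\kappa J_-)^2J_+ .
$$
With $y=J_3$ and $\rho=(1-u^2)/\kappa$ we have
\begin{equation}
\cC=\rho\,\cT-y^2,\qquad \{u,y\}=u^2-1 .
\label{curved}
\end{equation}
We consider the Hamiltonians
\begin{equation}
\cH=\cT^n+\sum_{j+2k<2n}a_{jk}(u)\,y^j\cT^k,\qquad n\ge1,
\label{Hk}
\end{equation}
with arbitrary real polynomials $a_{jk}$. We call $\cH$ {\em confining} if it tends to $+\infty$ as $|u|+\cT\to\infty$ in the region $\cC\ge0$ of physical values. On the sphere this is automatic, since $|u|\le1$ and $\kappa y^2\le\cT$.

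A {\em gauge transformation} is a map $\bp\to\bp+\nabla\chi(u)$ with $\chi$ a real polynomial. It fixes $u$ and the universal integrals, and acts by
$$
y\to y-(1-u^2)\chi',\qquad \cT\to\cT-2\kappa y\chi'+\kappa(1-u^2)\chi'^2 .
$$
It therefore preserves the class (\ref{Hk}), confinement and the apsidal angle.

\head{Theorem 4.} {\it Let $\cH$ be a confining Hamiltonian of the form (\ref{Hk}). If $\kappa>0$ and a gauge transformation turns $\cH$ into a polynomial in $\cT$, then $H$ is MS. In every other case, and in particular whenever $\kappa<0$, all the conclusions of Theorem 3(b) hold.}

\head{Proof.} The Hamiltonian $\cT$ is the curved Smorodinsky--Winternitz system with zero frequency, which is MS \cite{BH}. This proves the first assertion. Step 6 above applies unchanged. So it remains to show that we are in the first case if $\Theta$ is constant on some family.

On the leaf $\cC=c$, the function $\rho^nh$ is a polynomial in $(u,y)$, monic of degree $2n$ in $y$. Its coefficient of $y^{2n-1}$ is $\sum_{j+2k=2n-1}a_{jk}\rho^{n-k}$, which is independent of $c$ and divisible by $\rho$. We remove it by a gauge transformation. Then
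$$
\rho^nh=\prod_{k=1}^{2n}\big(y-y_k(u)\big),\qquad \sum_ky_k=0,
$$
with Puiseux series $y_k$ at $u=\infty$.

Ovals of fixed energy with $\ell\ge\ell_1>0$ are bounded in $(u,y,\cT)$ by confinement. They stay away from $u=\pm1$ because $\rho\cT\ge\ell_1^2$. So Lemma 1 applies. By (\ref{curved}), the reduced vector field in the variables $(u,y,\cT)$ is a constant multiple of $\nabla\cH\times\nabla\cC$, so Lemma 3 applies too. Choose $E$ and $c$ as in Step 2. We obtain a pole of $\dd t$ at a place at infinity. By (\ref{Hk}), $u\to\infty$ at this place. There $y=\eta(u)$, and
$$
\dd t=\partial_E\eta\,\frac{\dd u}{u^2-1}.
$$
A pole now means $\deg\partial_E\eta\ge1$, so $\deg(\eta-y_k)\ge1$ for every $k$. These $2n$ degrees add up to $\deg\rho^n=2n$, so all of them equal $1$. Summing over $k$ gives $\eta=O(u)$, and then $y_k=O(u)$ for all $k$. Hence $h$ is bounded along each line $y=\tau u$ as $u\to\infty$.

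Using $y^2=\rho\cT-\cC$, write
$$
\cH=f_0(\cT,\cC)+\sum_{m\ge1}\big(u^mf_m(\cT,\cC)+u^{m-1}y\,g_m(\cT,\cC)\big).
$$
Along $y=\tau u$ we have $\cT\to-\kappa\tau^2$. Boundedness forces $f_m(-\kappa\tau^2,c)+\tau g_m(-\kappa\tau^2,c)=0$ for the highest $m\ge1$ and all $\tau$. Both terms then vanish, by parity in $\tau$. Descending in $m$ and using that $c$ is transcendental over $\K_0$, we get $\cH=f_0(\cT,\cC)$.

The ovals are therefore level curves of $\cT$ in a leaf. For $\kappa<0$ these curves are unbounded, a contradiction. For $\kappa>0$ they have $|I|=\sqrt{\cT/\kappa}-\ell$. As in Step 5, constancy of $\Theta$ gives $\ell\,\partial_{\cC}f_0=\sigma\sqrt{\cT}\,\partial_{\cT}f_0$ for a constant $\sigma$, and parity in $\ell$ gives $\partial_{\cC}f_0=0$. \done

\exm{Polynomial potentials}. Let $F$ be a non-constant polynomial, with positive leading coefficient if $\kappa<0$. Then $\cT^n+F(u)$ has exactly $2N-3$ independent integrals besides $H$, for every $n\ge1$. Indeed, a non-trivial gauge transformation would create a term in $y^{2n-1}$.

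\exm{The curved Kepler--Coulomb and oscillator systems}. Their potentials are not polynomial in $u$, so they lie outside (\ref{Hk}), although Theorem 1 applies to them. For $b=0$, the Higgs oscillator of Section 3 is a well. By Theorem 2 it is globally canonically equivalent to a function of the flat oscillator.

\medskip
Our results stop short of a list of all confining polynomial MS Hamiltonians. Without (\ref{hyp}) such a list must contain the Higgs oscillator and the images of the oscillator under the nonlinear polynomial canonical maps generated by functions of $J_-$ or $J_+$. For such polynomials we have only the criterion of Theorem 1, the normal form of Theorem 2 when they are wells, and the necessary residue condition of Lemma 3. We have also not treated systems without bounded motions, or the quantum counterparts of Theorems 3 and 4.

\end{document}
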